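# Normalized clustering peak solutions by proximal iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $-\varepsilon^2\Delta v+V(x)v=f(v)+\lambda v$ with prescribed mass, where $f$ is logarithmic at the origin. C. Zhang and X. Zhang proved, without any uniqueness or nondegeneracy assumption, that it has solutions with any given number of peaks clustering at a local maximum of $V$. We give a short proof of their theorem under the same hypotheses. The solution is a limit point of one orbit of the $L^2$ proximal map of the energy, and Brouwer's theorem selects the orbit. The initial functions are formed by adding densities, so no interaction estimate is needed.

## 1. Introduction and main result

This paper concerns the semiclassical problem
$$
-\varepsilon^2\Delta v+V(x)v=f(v)+\lambda v\ \text{ in }\mathbb R^N,\qquad \int_{\mathbb R^N}v^2=\alpha\varepsilon^N, \tag{1.1}
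$$
where $N\ge1$, $\varepsilon>0$ is small and $\lambda\in\mathbb R$ is unknown. Its solutions are the profiles of standing waves of prescribed mass for a nonlinear Schrödinger equation.

Without the constraint, concentrating solutions go back to Floer and Weinstein [7], and clusters at a maximum of $V$ to Kang and Wei [9]. Both works use nondegeneracy of the limit problem. Variational constructions that avoid it were given by del Pino and Felmer [6] and by Byeon and Tanaka [2, 3]. The constrained problem was treated by Zhang and Zhang [19], who assume:

- **(F1)** $f\in C(\mathbb R,\mathbb R)$ and $f(0)=0$.
- **(F2)** $f(s)/s\to-\infty$ as $s\to0^+$.
- **(F3)** $c_0:=\limsup_{s\to\infty}f(s)/s^{1+4/N}<\infty$.
- **(F4)** $g(s):=f(s)/s$ is strictly increasing on $(0,\infty)$.
- **(F5)** $f\in C^1(0,\infty)$, and $f'(s)=\sigma\log s+O(1)$ as $s\to0^+$ for some $\sigma>0$.
- **(V1)** $V\in C(\mathbb R^N)$ and $\liminf_{|x|\to\infty}V(x)|x|^{-2}>-\infty$.
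- **(V2)** For some bounded domain $\Omega$, $V\in C^1(\overline\Omega)$ and $V_0:=\max_{\overline\Omega}V>\max_{\partial\Omega}V$.
- **(V3)** Every neighborhood of $\mathcal V:=\{x\in\Omega:V(x)=V_0\}$ in $\Omega$ contains the closure of an open set $O\supset\mathcal V$ with $\inf_{\partial O}|\nabla V|>0$.

Put $q=2+4/N$, and let $S$ be the best constant in the Gagliardo–Nirenberg inequality
$$
|u|_q^q\le S|\nabla u|_2^2|u|_2^{4/N}. \tag{1.2}
$$
Set $\alpha_N=(2c_0S)^{-N/2}$, with $\alpha_N=\infty$ if $c_0=0$. We prove the main theorem of [19], which is Theorem 1.2 there.

**Theorem 1.1.** *Assume (F1)–(F5) and (V1)–(V3). Let $\alpha\in(0,\alpha_N)$ and let $\ell\ge1$ be an integer. For all small $\varepsilon>0$, problem (1.1) has a solution $(\lambda_\varepsilon,v_\varepsilon)$ with $v_\varepsilon>0$ and the following properties.*

*(i) $v_\varepsilon$ has exactly $\ell$ local maximum points $x^1_\varepsilon,\dots,x^\ell_\varepsilon$, and $\operatorname{dist}(x^j_\varepsilon,\mathcal V)\to0$ as $\varepsilon\to0$.*

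*(ii) Every sequence $\varepsilon\to0$ has a subsequence along which*
$$
\lambda_\varepsilon\to\lambda+V_0,\qquad \Big\|v_\varepsilon(\varepsilon\,\cdot)-\sum_{j=1}^\ell W_j(\cdot-x^j_\varepsilon/\varepsilon)\Big\|_{H^1}\to0,
$$
*where*
$$
-\Delta W_j=f(W_j)+\lambda W_j,\quad W_j>0,\quad \lim_{|x|\to\infty}W_j(x)=0,\quad \sum_{j=1}^\ell|W_j|_2^2=\alpha. \tag{1.3}
$$

*(iii) $v_\varepsilon(x)\le C\sum_j e^{-c\varepsilon^{-2}|x-x_\varepsilon^j|^2}$ on $\mathbb R^N$, with $C,c>0$ independent of $\varepsilon$.*

A peak lowers its energy by moving away from a maximum of $V$. To control this motion during a deformation, one needs a lower bound of order $\varepsilon$ on the gradient. The bound comes from testing with a derivative of the function, which is not possible for a general element of $H^1$.

In [6] this is overcome by a flow with $H^2$ bounds. The papers [2, 3] add a translation flow, and [4] works in an augmented space. In [19] an almost critical point is replaced by the solution of an auxiliary convex problem; Zhang [17] later used this device for one peak without the constraint. The proof in [19], the only one of Theorem 1.1 that we know, also needs nested neighborhoods of a set of approximate solutions, a tail penalization, a decay estimate for almost critical points, a pseudogradient flow, and sharp asymptotics for the interaction of the peaks.

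Three observations let us omit these steps.

1. We deform by iterating the proximal map of the energy in $L^2$. Each iterate solves the equation with an $L^2$ error proportional to the length of the step. The gradient bound is then one integration by parts.
2. Every almost fixed point of this map is a sum of distant bumps, and a short step cannot change their number. An orbit that loses little energy therefore keeps $\ell$ bumps, and no neighborhood has to be preserved.
3. We start from $(\sum_js_jU(\cdot-p_j)^2)^{1/2}$, where $U$ is a ground state. Convexity alone shows that the energy drops when two points $p_j$ stay at a bounded distance.

Several ingredients are borrowed. The use of a gradient bound of order $\varepsilon$ to confine the peaks comes from [6, 19], and the identity behind it appears in [15]. Local centers of mass and a topological argument in the positions come from [2, 3]. The mass parameters $s_j$ and the use of convexity in $u^2$ are from [19], whose auxiliary problem is the closest precedent for our map. The truncation is in the spirit of [5], and its removal by Gaussian decay follows [18]. We also use Moreau's proximal map [12], the relaxation of the mass sphere to a ball [1], the convexity inequality for gradients [10], concentration compactness [11], and Ważewski's exit time argument [16].

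No result of [19] is used. Besides textbook facts on Sobolev spaces and elliptic regularity, and Brouwer's theorem, we rely only on the three classical results (A1)–(A3) stated in the Appendix.

**Notation.** We write $|u|_p$ for the norm of $L^p(\mathbb R^N)$ and $|u|_{2,E}$ for that of $L^2(E)$. Integrals are over $\mathbb R^N$ unless indicated. We put
$$F(s)=\int_0^{|s|}f,\qquad L(s)=\max\{0,-\log s\},\qquad m=\alpha/\ell.$$
Products such as $sL(s)$ vanish at $s=0$. A *cube* is a set $k+[0,1]^N$ with $k\in\mathbb Z^N$. The constants $C,c>0$ do not depend on $\varepsilon$.

## 2. The autonomous problem

By (F5), $g(s)=\sigma\log s+O(1)$ as $s\to0$. Fix $c_1>c_0$ with $c_1S\alpha^{2/N}<1$. By (F3) and (F4),
$$
-C\le g(s)+\sigma L(s)\le c_1s^{4/N}+C,\qquad 2F(s)\le g(s)s^2\qquad(s>0). \tag{2.1}
$$
On bounded intervals, $sg'(s)=f'(s)-g(s)$ is bounded, and $|F(s)|$ is at most a multiple of the increasing function $s^2(1+L(s))$. The function $G(t)=F(\sqrt t)$ is strictly convex by (F4), and $G(0)=0$.

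Let $b_r=(\alpha/|B(0,r)|)^{1/2}$. If $W\ge0$ is radially nonincreasing and $|W|_2^2\le\alpha$, then
$$
W\le b_r\ \text{ for }|x|\ge r,\qquad L(b_r)\int_{|x|>r}W^2\le\int W^2L(W). \tag{2.2}
$$
Note that $L(b_r)\to\infty$ as $r\to\infty$. For $u\in H^1$ put $J(u)=\int(\frac12|\nabla u|^2-F(u))\in(-\infty,\infty]$.

**Lemma 2.1.** *On $\{|u|_2^2=m\}$, $J$ has a minimizer $U$ that is positive, continuous, bounded and radially nonincreasing, with $U^2L(U)\in L^1$.*

*Proof.* By (1.2) and (2.1), on this set
$$
2J(u)\ge(1-c_1S\alpha^{2/N})|\nabla u|_2^2+\sigma\int u^2L(|u|)-C.
$$
Schwarz symmetrization gives a nonnegative, radially nonincreasing minimizing sequence. It is bounded in $H^1$, and its $L^2$ tails are uniformly small by (2.2). So a subsequence converges in $L^2$ and in $L^q$ to some $U$. Since $F^+(s)\le C|s|^q$, Fatou's lemma applied to $F^-$ shows that $U$ is a minimizer.

Compactly supported variations give $-\Delta U=f(U)+\lambda U$ for some $\lambda$. The growth of $f$ is Sobolev subcritical, so $U\in W^{2,p}_{\rm loc}$ for all finite $p$. Hence $U\le U(0)<\infty$, and $U>0$ by (A2). ∎

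Adding constants to $V$ and to $g$ preserves the hypotheses and only shifts the multipliers. From now on we therefore assume
$$V_0=0,\qquad J(U)=0.$$
Convexity of $G$ gives $J(tv)\le t^2J(v)$ for $t\ge1$. Consequently
$$
J(v)\ge0\quad\text{whenever }v\in H^1,\ |v|_2^2\le m. \tag{2.3}
$$

**Lemma 2.2.** *There is $K>\max\{1,2\sqrt\ell\,U(0)\}$ such that $|W|_\infty<K$ whenever $0\le W\in H^1\cap L^\infty$, $|W|_2^2\le\alpha$ and $-\Delta W\le f(W)+W$.*

*Proof.* We have $-\Delta W\le(c_1W^{4/N}+C)W$. Testing with $W$ and using (1.2) bounds $|\nabla W|_2$, and hence $|W|_q$. Put $\mu=c_1|W|_\infty^{4/N}+C$. Applying (A1) to $W(\cdot/\sqrt\mu)$ gives
$$|W|_\infty\le C\mu^{N/(2q)}|W|_q\le C(1+|W|_\infty^{2/q}).$$
Since $q>2$, this bounds $|W|_\infty$. ∎

## 3. Preliminaries for the proof of Theorem 1.1

We work with $u(x)=v(\varepsilon x)$ and $\varepsilon<1$.

### 3.1. The truncated functional and its proximal map

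For $z\in\mathbb R^N$ and $s>0$ define
$$
h(z,s)=\min\Big\{g(\min\{s,K\})-V(z),\ M-|z|^2-\frac\sigma2L(s)\Big\},\qquad H(z,s)=\int_0^sh(z,t)t\,dt.
$$
Let $C_1=\sup_{(0,K]}(g+\sigma L)$. The minimum is attained by the first entry if
$$
C_1+|z|^2-V(z)-M\le\frac\sigma2L(s). \tag{3.1}
$$
Fix $M>0$ so large that the left side of (3.1) is negative on $\Omega_1=\{z:\operatorname{dist}(z,\Omega)\le1\}$.

The function $sh(z,s)$ is continuous up to $s=0$, and $|h|\le C(1+L(s))$ for bounded $z$. Uniformly in $z$ we have $0\le s\,\partial_sh\le C$ for a.e. $s$. In particular $2H\le hs^2$ and $\partial_s(sh)\le M+C$.

On the closed convex set $\mathcal B=\{u\in L^2:u\ge0,\ |u|_2^2\le\alpha\}$, with the $L^2$ metric, define
$$
I_\varepsilon(u)=\int\Big(\frac12|\nabla u|^2-H(\varepsilon x,u)\Big)+\frac12\big(\alpha-|u|_2^2\big)\in(-\infty,\infty],
$$
with $I_\varepsilon=\infty$ outside $H^1$. Then
$$
2I_\varepsilon(u)\ge\int\big(|\nabla u|^2+|\varepsilon x|^2u^2\big)-M\alpha. \tag{3.2}
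$$
By (3.2) and Fatou's lemma, $I_\varepsilon$ is lower semicontinuous and has compact sublevel sets. By the bound on $\partial_s(sh)$, there is $\kappa>0$, independent of $\varepsilon$, such that $I_\varepsilon+\frac\kappa2|\cdot|_2^2$ is convex. For $u\in\mathcal B$ we may thus define
$$
T_\varepsilon u=\text{the unique minimizer in }\mathcal B\text{ of }\ w\mapsto I_\varepsilon(w)+\kappa|w-u|_2^2.
$$

**Lemma 3.1.** *The maps $T_\varepsilon$ and $I_\varepsilon\circ T_\varepsilon$ are continuous on $\mathcal B$. The function $w=T_\varepsilon u$ belongs to $H^2_{\rm loc}$ and satisfies*
$$
I_\varepsilon(w)+\kappa|w-u|_2^2\le I_\varepsilon(u), \tag{3.3}
$$
$$
-\Delta w=(h(\varepsilon x,w)+\lambda)w+r,\qquad r=2\kappa(u-w), \tag{3.4}
$$
*for some $\lambda\le1$. If $|w|_2^2<\alpha$, then $\lambda=1$.*

*Proof.* The minimum value is Lipschitz in $u$, because $\mathcal B$ is bounded. If $u_n\to u$, then $T_\varepsilon u_n$ is a minimizing sequence for the problem at $u$. It converges to $T_\varepsilon u$ by compactness and uniqueness. This gives both continuity statements. Comparison with $u$ gives (3.3).

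Extend $H$ evenly in $s$. Since $u\ge0$, taking absolute values does not increase the quantity minimized. Hence $w$ is also a minimizer without the sign condition. Compactly supported variations give (3.4), where $1-\lambda\ge0$ is the multiplier of the constraint $|w|_2^2\le\alpha$. The right side of (3.4) lies in $L^2_{\rm loc}$, so $w\in H^2_{\rm loc}$. ∎

We may test (3.4) with $\zeta w$ for any bounded Lipschitz $\zeta\ge0$. To see this, cut off at infinity and apply monotone convergence to $(M-h)\zeta w^2$.

### 3.2. Almost fixed points

Since $h\le M-\frac\sigma2L$, there is $C_2$ such that
$$
\Big(h(z,s)+2+\frac\sigma4L(s)\Big)s^2\le C_2s^q. \tag{3.5}
$$
By the Gagliardo–Nirenberg inequality on a cube $Q$, we can fix $\eta\in(0,\sqrt m/5)$ such that, for $v\in H^1(Q)$,
$$
C_2\int_Q|v|^q\le\frac12\int_Q(|\nabla v|^2+v^2)\quad\text{if }|v|_{2,Q}\le5\eta. \tag{3.6}
$$
Next fix $R$ with
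$$
\eta^2L(b_R)>\max\Big\{\frac{2(M+1)\alpha}\sigma,\ \ell\int U^2L(U)\Big\}. \tag{3.7}
$$
We say that $y=(y_1,\dots,y_k)\in(\mathbb R^N)^k$ *marks* $u\in\mathcal B$ if
$$
|y_i-y_j|\ge12R\ \ (i\ne j),\qquad |u|_{2,B(y_j,R)}\ge4\eta\ \ (1\le j\le k),\qquad |u|_{2,\mathbb R^N\setminus\bigcup_jB(y_j,R)}\le\eta.
$$

**Proposition 3.2.** *Let $\varepsilon_n\to0$ and $w_n=T_{\varepsilon_n}u_n$, with multipliers $\lambda_n$. Suppose that $|w_n-u_n|_2\to0$ and $\limsup I_{\varepsilon_n}(w_n)\le0$. Then, along a subsequence, $|w_n|_2^2=\alpha$, $\lambda_n\to\lambda\le1$, and $w_n$ is marked by a tuple $(y_{n,1},\dots,y_{n,k})$ such that*
$$
|y_{n,i}-y_{n,j}|\to\infty\ \ (i\neq j),\qquad\varepsilon_ny_{n,j}\to z_j,\qquad\Big\|w_n-\sum_{j=1}^kW_j(\cdot-y_{n,j})\Big\|_{H^1}\to0.
$$
*Each $W_j\in H^1\cap C^2$ is a positive, radially nonincreasing solution of $-\Delta W=(h(z_j,W)+\lambda)W$. Moreover,*
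$$
\lim_{\rho\to\infty}\limsup_{n\to\infty}\int_{\mathbb R^N\setminus\bigcup_jB(y_{n,j},\rho)}\big(|\nabla w_n|^2+w_n^2+w_n^2L(w_n)\big)=0. \tag{3.8}
$$

*Proof.* **Step 1: bounds.** Write $h_n=h(\varepsilon_nx,w_n)$. Testing (3.4) with $w_n$ gives
$$\int(|\nabla w_n|^2-h_nw_n^2)=\lambda_n|w_n|_2^2+o(1).$$
If $|w_n|_2^2<\alpha$, then $\lambda_n=1$, and $2H\le hs^2$ yields $2I_{\varepsilon_n}(w_n)\ge\alpha+o(1)$. This is impossible for large $n$. Hence $|w_n|_2^2=\alpha$, and the same identity gives
$$
\int\Big(|\nabla w_n|^2+|\varepsilon_nx|^2w_n^2+\frac\sigma2w_n^2L(w_n)\Big)+(1-\lambda_n)\alpha\le(M+1)\alpha+o(1). \tag{3.9}
$$
So $w_n$ is bounded in $H^1$, and we may assume $\lambda_n\to\lambda$.

**Step 2: profiles.** Call a cube *heavy* if $|w_n|_{2,Q}>5\eta$. There are at most $\alpha/\eta^2$ heavy cubes. Along a subsequence, they lie within a bounded distance of $k\ge0$ mutually diverging points $y_{n,j}$, each the center of a heavy cube. By (3.9), $\varepsilon_ny_{n,j}$ is bounded. By (3.4), $w_n(\cdot+y_{n,j})$ is then bounded in $H^2_{\rm loc}$. We may therefore assume that $\varepsilon_ny_{n,j}\to z_j$ and $w_n(\cdot+y_{n,j})\to W_j$ in $H^1_{\rm loc}$.

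The limit $W_j\in H^1$ solves the stated equation, and $|W_j|_2\ge5\eta$. It is bounded and tends to zero at infinity by (A1). It is positive by (A2), and hence of class $C^2$. The derivative $h+\lambda+s\partial_sh$ of the nonlinearity is negative near $s=0$, so (A3) applies. After shifting $y_{n,j}$ by a fixed vector, $W_j$ is radially nonincreasing about the origin.

**Step 3: tails.** Let $0\le\zeta\le1$ vanish on $\bigcup_jB(y_{n,j},\rho)$, equal $1$ outside $\bigcup_jB(y_{n,j},2\rho)$, and satisfy $|\nabla\zeta|\le1/\rho$. Testing (3.4) with $\zeta w_n$ and using (3.5), we get
$$
\int\zeta\Big(|\nabla w_n|^2+w_n^2+\frac\sigma4w_n^2L(w_n)\Big)\le C_2\int\zeta w_n^q+\frac C\rho+o(1).
$$
For large $\rho$, $\zeta$ vanishes on the heavy cubes. Its oscillation on any cube is at most $\sqrt N/\rho$. Summing (3.6) over the other cubes therefore gives
$$C_2\int\zeta w_n^q\le\frac12\int\zeta(|\nabla w_n|^2+w_n^2)+\frac C\rho.$$
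This proves (3.8). With Step 2 it gives the convergence in $H^1$, and in particular $k\ge1$.

Finally, (3.9) and Fatou's lemma give $\sum_j\int W_j^2L(W_j)\le2(M+1)\alpha/\sigma$. By (2.2) and (3.7), $\sum_j\int_{|x|>R}W_j^2<\eta^2$. Since $|W_j|_2\ge5\eta$, the tuple marks $w_n$ for large $n$. ∎

### 3.3. Local centers of mass

For $v\in\mathcal B$ and $\xi\in\mathbb R^N$ put
$$
\omega_v(x)=\big(|v|_{2,B(x,2R)}-2\eta\big)^+,\qquad\Upsilon(v,\xi)=\frac{\int_{B(\xi,6R)}x\,\omega_v}{\int_{B(\xi,6R)}\omega_v}.
$$
Since $|\omega_v-\omega_u|_\infty\le|v-u|_2$, the map $\Upsilon$ is continuous wherever its denominator is positive.

**Lemma 3.3.** *Let $y$ mark $u$, and let $v\in\mathcal B$ satisfy $|v-u|_2\le\eta$.*

*(i) If $|\xi-y_j|\le3R$, then $\Upsilon(v,\xi)$ is defined, equals $\Upsilon(v,y_j)$, and lies in $B(y_j,3R)$. Also $|\Upsilon(v,y_j)-\Upsilon(u,y_j)|\le C|v-u|_2$.*

*(ii) If $y'$ marks $v$, then $y'$ has as many entries as $y$, and $|y_j'-y_j|\le2R$ after reordering.*

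*Proof.* (i) We have $\omega_v\ge\eta$ on $B(y_j,R)$ and $\omega_v=0$ outside $\bigcup_iB(y_i,3R)$. The ball $B(\xi,6R)$ contains $B(y_j,3R)$ and misses the other balls $B(y_i,3R)$. So $\Upsilon(v,\xi)$ is the barycenter of $\omega_v$ on $B(y_j,3R)$. Its denominator is at least $\eta|B(0,R)|$, which gives the Lipschitz bound.

(ii) If $B(y_j,R)$ met no $B(y_i',R)$, then $4\eta\le|u|_{2,B(y_j,R)}\le2\eta$, which is false. The same holds with $y$ and $y'$ exchanged. Since both tuples are $12R$-separated, intersection of these balls defines a bijection. ∎

## 4. Existence of critical points

### 4.1. The gradient estimate

**Lemma 4.1.** *In Proposition 3.2, suppose that $|w_n-u_n|_2=o(\varepsilon_n)$. Then $\nabla V(z_j)=0$ whenever $z_j\in\Omega$.*

*Proof.* For $z\in\Omega$ we have $\nabla_zH=-\frac12s^2\nabla V(z)$ and $|H|\le Cs^2(1+L(s))$. Choose $\psi\in C_c^\infty(\Omega)$ equal to $1$ near $z_j$ and to $0$ near each $z_i\ne z_j$. Multiply (3.4) by $\varepsilon_n^{-1}\psi(\varepsilon_nx)\nabla w_n$ and integrate by parts. Omitting $n$, and evaluating $\psi,\nabla\psi,\nabla V$ at $\varepsilon x$, we obtain
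$$
\frac12\int\psi w^2\nabla V=\int\Big[(\nabla\psi\cdot\nabla w)\nabla w-\Big(\frac12|\nabla w|^2-H(\varepsilon x,w)-\frac\lambda2w^2\Big)\nabla\psi\Big]-\frac1\varepsilon\int\psi\,r\,\nabla w.
$$
The first integral on the right tends to zero by (3.8), since $\nabla\psi$ vanishes near every $z_i$. The last term tends to zero because $|r|_2=o(\varepsilon)$. The left side tends to $\frac12\nabla V(z_j)\sum_{i:\,z_i=z_j}|W_i|_2^2$. ∎

### 4.2. The initial family and its deformation

Let $U_\varepsilon=c_\varepsilon(1-\sqrt\varepsilon|x|)^+U$, where $c_\varepsilon>0$ is chosen so that $|U_\varepsilon|_2^2=m$. Then $c_\varepsilon\to1$ and $U_\varepsilon\to U$ in $H^1$. In the affine space
$$X=\Big\{(p,s)\in(\mathbb R^N)^\ell\times\mathbb R^\ell:\sum_js_j=\ell\Big\}$$
consider the compact set $A_\varepsilon=\{(p,s)\in X:\varepsilon p_j\in\overline\Omega,\ s_j\ge0\text{ for all }j\}$. For $a=(p,s)\in A_\varepsilon$ define
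$$
\gamma_0(a)=\Big(\sum_{j=1}^\ell s_jU_\varepsilon(\cdot-p_j)^2\Big)^{1/2},\qquad e_0(a)=I_\varepsilon(\gamma_0(a)).
$$
Then $|\gamma_0(a)|_2^2=\alpha$. The Euclidean norm acts continuously from $H^1(\mathbb R^N;\mathbb R^\ell)$ to $H^1(\mathbb R^N)$, so $\gamma_0$ and $e_0$ are continuous.

Fix $x_0\in\mathcal V$. Choose $p_j^*\in\mathbb Z^N$, depending on $\varepsilon$, with $\varepsilon p_j^*\to x_0$ and $|p_i^*-p_j^*|>2\varepsilon^{-1/2}$ for $i\ne j$. Put $a^*=(p^*,(1,\dots,1))$.

**Lemma 4.2.** *As $\varepsilon\to0$, we have $e_0(a^*)\to0$ and $\max_{A_\varepsilon}e_0\to0$. If $a=(p,s)\in A_\varepsilon$ and $e_0(a)\to0$ along a sequence $\varepsilon\to0$, then*
$$
s_j\to1,\qquad\operatorname{dist}(\varepsilon p_j,\mathcal V)\to0,\qquad|p_i-p_j|\to\infty\ \ (i\ne j).
$$
*In that case, for small $\varepsilon$ in the sequence, $a$ is interior to $A_\varepsilon$ and $p$ marks $\gamma_0(a)$.*

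*Proof.* For small $\varepsilon$, $\gamma_0(a)$ is at most $K$ and is supported in $\Omega_1/\varepsilon$, so the truncation does not affect it. Put $\varrho_j=s_jU_\varepsilon(\cdot-p_j)^2$. The Cauchy–Schwarz inequality gives $|\nabla\gamma_0|^2\le\sum_j|\nabla\sqrt{\varrho_j}|^2$. Hence
$$
e_0(a)\le\sum_jJ(\sqrt{s_j}\,U_\varepsilon)+\frac12\sum_j\int V(\varepsilon x)\varrho_j-\int\Big[G\Big(\sum_j\varrho_j\Big)-\sum_jG(\varrho_j)\Big]. \tag{4.1}
$$
Pass to a subsequence with $s\to\bar s$ and $\varepsilon p_j\to z_j\in\overline\Omega$, and consider the three terms in turn.

- The first tends to $\sum_jJ(\sqrt{\bar s_j}\,U)$ by dominated convergence. By strict convexity of $G$, this is at most $\ell J(U)=0$, with equality only if all $\bar s_j=1$.
- The second tends to $\frac m2\sum_j\bar s_jV(z_j)\le0$. When all $\bar s_j=1$, equality forces all $z_j\in\mathcal V$.
- We have $G(t+t')>G(t)+G(t')$ for $t,t'>0$. So the last integrand is nonnegative, and it is at least $G(\varrho_i+\varrho_j)-G(\varrho_i)-G(\varrho_j)$ for any $i\ne j$. Suppose that $\bar s_i=\bar s_j=1$ and $p_i-p_j$ converges. Since $U>0$, Fatou's lemma shows that the integral has a positive lower limit.

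Thus $\limsup e_0(a)\le0$, and $e_0(a)\to0$ implies the three stated limits. These limits make $a$ an interior point. They also show that $p$ marks $\gamma_0(a)$, because $m>25\eta^2$ and, by (2.2) and (3.7), $\ell\int_{|x|>R}U^2<\eta^2$.

For $a=a^*$ the supports of the $\varrho_j$ are disjoint. Then (4.1) is an equality with last term zero, so $e_0(a^*)\to0$. ∎

For integers $n\ge0$ put
$$
\gamma_n(a)=T_\varepsilon^n\gamma_0(a),\qquad e_n(a)=I_\varepsilon(\gamma_n(a)),\qquad d_n(a)=|\gamma_{n+1}(a)-\gamma_n(a)|_2.
$$
Define $\gamma_t$ and $e_t$ for real $t\ge0$ by affine interpolation. By Lemma 3.1, both are continuous in $(t,a)$, and $\kappa d_n^2\le e_n-e_{n+1}$. Let $t=n+\theta$ with $0\le\theta\le1$. This inequality and the convexity of $I_\varepsilon+\frac\kappa2|\cdot|_2^2$ give
$$
\kappa|\gamma_t-\gamma_n|_2^2\le e_n-e_t,\qquad I_\varepsilon(\gamma_t)\le e_t+\frac\kappa2\theta(1-\theta)d_n^2\le\frac{e_0+e_t}2. \tag{4.2}
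$$

Arguing by contradiction with Lemma 4.2 and Proposition 3.2, we can fix $\delta_0\in(0,\kappa\eta^2/2)$ such that the following hold for all small $\varepsilon$.

- **(a)** $e_0\le\delta_0$ on $A_\varepsilon$. If $e_0(a)\ge-\delta_0$, then $a$ is interior to $A_\varepsilon$ and $p$ marks $\gamma_0(a)$.
- **(b)** If $I_\varepsilon(T_\varepsilon u)\le\delta_0$ and $\kappa|T_\varepsilon u-u|_2^2\le2\delta_0$, then some tuple marks $T_\varepsilon u$.

Let $\mathcal D=\{(t,a)\in[0,\infty)\times A_\varepsilon:e_t(a)\ge-\delta_0\}$.

**Lemma 4.3.** *For each $(n,a)\in\mathcal D$ with $n$ an integer, $\gamma_n(a)$ is marked by an $\ell$-tuple $y^n(a)$, with $y^0(a)=p$. There is a continuous map $P:\mathcal D\to(\mathbb R^N)^\ell$ such that, for $(t,a)\in\mathcal D$ and $n\le t\le n+1$,*
$$
|\gamma_t-\gamma_n|_2\le\eta,\qquad|P_j(t,a)-y_j^n|\le3R,\qquad|P_j(t,a)-P_j(n,a)|\le Cd_n.
$$

*Proof.* By (a) and (4.2), $\kappa|\gamma_t-\gamma_n|_2^2\le2\delta_0$ on $\mathcal D$. This gives the first inequality. By (a) and (b), $\gamma_n(a)$ is marked whenever $(n,a)\in\mathcal D$. By Lemma 3.3(ii) and induction, the tuples have $\ell$ entries and can be ordered so that $|y_j^{n+1}-y_j^n|\le2R$.

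Set $P_j(t,a)=\Upsilon(\gamma_t(a),y_j^n(a))$ for $n\le t\le n+1$. By Lemma 3.3(i), the two definitions agree at integer times and the other two inequalities hold. The same lemma gives $P_j(t,a)=\Upsilon(\gamma_t(a),P_j(n,a))$. Since $P_j(0,a)=\Upsilon(\gamma_0(a),p_j)$, continuity follows by induction on $n$. ∎

### 4.3. Existence of a fixed point

**Proposition 4.4.** *Let $0<\delta\le\delta_0$. For all small $\varepsilon$ there is $a\in A_\varepsilon$ with $e_n(a)\ge-\delta$ for every $n$.*

*Proof.* Suppose that, along a sequence $\varepsilon\to0$, every orbit falls below $-\delta$.

**Step 1: the exit time.** The compact set $D=\{a\in A_\varepsilon:e_0(a)\ge-\delta\}$ lies in the interior of $A_\varepsilon$ and contains $a^*$. For $a\in D$, the nonincreasing function $t\mapsto e_t(a)$ equals $-\delta$ at exactly one time $\tau(a)$. Otherwise $e_n=e_{n+1}=-\delta$ for some $n$, so that $d_n=0$ and the orbit stays at this level. Uniqueness, monotonicity and the continuity of $e$ imply that $\tau$ is continuous. On $\partial D$ we have $e_0=-\delta$, and so $\tau=0$.

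**Step 2: prescribing positions and masses.** For $a=(p,s)\in D$ put
$$v=\gamma_{\tau(a)}(a),\qquad\tilde p=p+P(\tau(a),a)-P(0,a).$$
By Lemma 4.3, $|\tilde p_j-y_j^n|\le6R$ for $n=\lfloor\tau(a)\rfloor$. Therefore
$$
|v|_{2,B(\tilde p_j,7R)}\ge3\eta,\qquad|v|_{2,\mathbb R^N\setminus\bigcup_jB(\tilde p_j,7R)}\le2\eta. \tag{4.3}
$$
With the convention $0/0=0$, define
$$
\chi_j=\frac{s_jU_\varepsilon(\cdot-\tilde p_j)^2}{\sum_is_iU_\varepsilon(\cdot-\tilde p_i)^2},\qquad\tilde s_j=\frac{\ell\int\chi_jv^2}{\sum_i\int\chi_iv^2},\qquad\Pi(a)=(\tilde p,\tilde s)\in X.
$$
All $s_i$ are positive on $D$, so $\sum_i\chi_i$ is the indicator of $\bigcup_iB(\tilde p_i,\varepsilon^{-1/2})$. By (4.3), the denominator of $\tilde s_j$ is positive. For $x$ off the boundaries of these balls, $\chi_j(x)$ depends continuously on $a$. Hence $\Pi$ is continuous, by dominated convergence.

If $\tau(a)=0$, then $\tilde p=p$ and $\int\chi_jv^2=s_jm$, so $\Pi(a)=a$. Thus $\Pi$ extends continuously to $X$ as the identity outside $D$. The map $a\mapsto a^*+a-\Pi(a)$ of $X$ into itself has bounded range, and so has a fixed point by Brouwer's theorem. There $\Pi(a)=a^*$, and $a\in D$ because $a^*\in D$.

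For this $a$, the $\chi_j$ are the indicators of the disjoint balls $B(p_j^*,\varepsilon^{-1/2})$, and $v$ has the same mass in each. Using also (4.2) and Lemma 4.2, we get
$$
\int_{B(p_j^*,\varepsilon^{-1/2})}v^2\le m\quad(1\le j\le\ell),\qquad I_\varepsilon(v)\le-\frac\delta2+o(1). \tag{4.4}
$$

**Step 3: the contradiction.** By (3.2), these functions $v$ are bounded in $H^1$. Along a subsequence, $v(\cdot+p_j^*)\rightharpoonup v_j$ in $H^1$, and $|v_j|_2^2\le m$ by (4.4).

Let $Q_\rho=[-\rho,\rho]^N$ with an integer $\rho\ge7R$. By (4.3), every cube $Q$ outside $\bigcup_j(p_j^*+Q_\rho)$ satisfies $|v|_{2,Q}\le2\eta$. On such a cube, $2H\le hs^2$, (3.5) and (3.6) give $\int_Q(\frac12|\nabla v|^2-H(\varepsilon x,v))\ge0$. Discarding these cubes and using $H(x_0,\cdot)\le F$, we find
$$
\liminf I_\varepsilon(v)\ge\sum_j\int_{Q_\rho}\Big(\frac12|\nabla v_j|^2-F(v_j)\Big).
$$
As $\rho\to\infty$, the right side tends to $\sum_jJ(v_j)$, which is nonnegative by (2.3). This contradicts (4.4). ∎

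**Proposition 4.5.** *For all small $\varepsilon$, $T_\varepsilon$ has a fixed point $u_\varepsilon$ marked by an $\ell$-tuple $y^\varepsilon$. As $\varepsilon\to0$, $\limsup I_\varepsilon(u_\varepsilon)\le0$ and $\operatorname{dist}(\varepsilon y_j^\varepsilon,\mathcal V)\to0$.*

*Proof.* By Proposition 4.4 and Lemma 4.2, we can choose $a_\varepsilon\in A_\varepsilon$ such that $e_0(a_\varepsilon)$ and $\inf_ne_n(a_\varepsilon)$ both tend to zero. Lemma 4.3 then applies to the whole orbit of $a_\varepsilon$. Write $z_j^n=\varepsilon P_j(n,a_\varepsilon)$. As $\varepsilon\to0$,
$$
\sum_{n\ge0}d_n^2\to0,\qquad\operatorname{dist}(z_j^0,\mathcal V)\to0,\qquad|z_j^{n+1}-z_j^n|\le C\varepsilon d_n. \tag{4.5}
$$

Let $O$ be as in (V3). Choose $\delta_1>0$ so that the collar $\mathcal C=\{z:\operatorname{dist}(z,\partial O)\le\delta_1\}$ lies in $\Omega$ and contains no critical point of $V$. In particular it misses $\mathcal V$. There is $\nu>0$ such that, for small $\varepsilon$ and all $n,j$,
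$$
z_j^{n+1}\in\mathcal C\quad\Longrightarrow\quad d_n\ge\nu\varepsilon. \tag{4.6}
$$
If not, Proposition 3.2 applies to a sequence of iterates $\gamma_{n+1}(a_\varepsilon)$ with $d_n=o(\varepsilon)$. By Lemma 3.3(ii), one of its limit points $z_i$ lies in $\mathcal C$, contrary to Lemma 4.1.

We claim that, for small $\varepsilon$, all $z_j^n$ lie in $O$. Otherwise let $n_2$ be the first index with $z_j^{n_2}\notin O$. By (4.5), this point is within $\delta_1/2$ of $\partial O$. Let $n_1<n_2$ be the last index with $z_j^{n_1}\notin\mathcal C$; it exists because $z_j^0\in O\setminus\mathcal C$. Then (4.5) and (4.6) give
$$
\frac{\delta_1}2\le|z_j^{n_2}-z_j^{n_1}|\le C\sum_{n=n_1}^{n_2-1}\varepsilon d_n\le\frac C\nu\sum_{n\ge0}d_n^2\to0,
$$
a contradiction. Since $O$ can be taken in any neighborhood of $\mathcal V$, we conclude that $\sup_n\operatorname{dist}(z_j^n,\mathcal V)\to0$.

Now fix a small $\varepsilon$. The orbit lies in a compact sublevel set of $I_\varepsilon$, and the tuples $y^n$ are bounded. Let $(u_\varepsilon,y^\varepsilon)$ be a limit point of $(\gamma_n,y^n)$. Since $d_n\to0$ and $T_\varepsilon$ is continuous, $T_\varepsilon u_\varepsilon=u_\varepsilon$. The marking conditions pass to the limit, and $I_\varepsilon(u_\varepsilon)\le e_0(a_\varepsilon)$. ∎

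## 5. Completion of the proof of Theorem 1.1

By (3.4), the fixed point satisfies
$$
-\Delta u_\varepsilon=(h(\varepsilon x,u_\varepsilon)+\lambda_\varepsilon)u_\varepsilon\le\phi(u_\varepsilon),\qquad\phi(s):=\Big(M+1-\frac\sigma2L(s)\Big)s. \tag{5.1}
$$
By (A1), $u_\varepsilon$ is bounded uniformly in $\varepsilon$ and tends to zero at infinity. It lies in $W^{2,p}_{\rm loc}$ for all finite $p$, and it is positive by (A2). Fix $\beta\in(0,1/\ell)$ such that $\phi$ is decreasing on $[0,\ell\beta]$ and $\phi(\beta)\le-\beta$. Then fix $\rho$ with $\ell b_\rho<\beta$.

**Step 1: profiles and peaks.** Given a sequence $\varepsilon\to0$, apply Proposition 3.2 to $u_\varepsilon=T_\varepsilon u_\varepsilon$, and call the resulting centers $y_{\varepsilon,j}$. By Lemma 3.3(ii) and Proposition 4.5, $k=\ell$ and all $z_j\in\mathcal V$. Hence $-\Delta W_j\le f(W_j)+W_j$, and $|W_j|_\infty<K$ by Lemma 2.2. So $h(z_j,W_j)=g(W_j)$, and $(\lambda,W_1,\dots,W_\ell)$ solves (1.3).

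Since $V\in C^1(\overline\Omega)$, interior estimates give $u_\varepsilon(\cdot+y_{\varepsilon,j})\to W_j$ in $C^2_{\rm loc}$. Together with (3.8) and (A1), this shows that $u_\varepsilon-\sum_jW_j(\cdot-y_{\varepsilon,j})\to0$ uniformly.

As a function of the radius, $W_j$ satisfies $W_j''(0)<0$ and $W_j'(r)<0$ for $r>0$. Otherwise, since $W_j'\le0$, both $W_j'$ and $W_j''$ would vanish at some $r\ge0$. Then $f(W_j(r))+\lambda W_j(r)=0$, and uniqueness for the radial equation would make $W_j$ constant.

It follows that $u_\varepsilon$ has exactly one critical point $\xi_j$ in $B(y_{\varepsilon,j},\rho+1)$. It is a strict local maximum, and $\xi_j-y_{\varepsilon,j}\to0$. We may thus replace $y_{\varepsilon,j}$ by $\xi_j$ in the convergence statements. With (2.2), we obtain along the subsequence
$$
|u_\varepsilon|_2^2=\alpha,\qquad u_\varepsilon<K,\qquad u_\varepsilon\le\beta\ \text{ on }\Sigma:=\mathbb R^N\setminus\bigcup_jB(\xi_j,\rho). \tag{5.2}
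$$
On $\Sigma$ we have $\Delta u_\varepsilon\ge-\phi(u_\varepsilon)>0$, so there are no other local maxima.

The original sequence was arbitrary, and $\beta,\rho$ do not depend on it. Hence, for all small $\varepsilon$, $u_\varepsilon$ has exactly $\ell$ local maximum points $\xi_j$ and satisfies (5.2). Moreover $\operatorname{dist}(\varepsilon\xi_j,\mathcal V)\to0$.

**Step 2: Gaussian decay.** Fix $c>0$ with $4\ell c^2\rho^2\le1$ and $8\ell c\le\sigma$. Put $r_j=|x-\xi_j|$, $Z_j=\beta e^{-c(r_j^2-\rho^2)}$ and $Z=\sum_jZ_j$. On $\Sigma$ we have $Z_j\le Z\le\ell\beta$, and
$$
\ell\,\Delta Z_j\le4\ell c^2r_j^2Z_j\le\Big(1+\frac{\sigma c}2(r_j^2-\rho^2)\Big)Z_j\le-\phi(Z_j)\le-\phi(Z).
$$
So $\Delta Z\le-\phi(Z)$ on $\Sigma$. By (5.1), (5.2) and the monotonicity of $\phi$, the function $u_\varepsilon-Z$ is subharmonic where it is positive in $\Sigma$. It is nonpositive on $\partial\Sigma$ and tends to zero at infinity. Hence $u_\varepsilon\le Z$ on $\Sigma$. As $u_\varepsilon<K$ everywhere,
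$$
u_\varepsilon(x)\le C\sum_je^{-c|x-\xi_j|^2}\qquad(x\in\mathbb R^N). \tag{5.3}
$$

**Step 3: removing the truncation.** We check (3.1) for $z=\varepsilon x$ and $s=u_\varepsilon(x)$. For $z\in\Omega_1$ it holds by the choice of $M$. For $z\notin\Omega_1$ we have $|z-\varepsilon\xi_j|^2\ge c'(1+|z|^2)$, because $\varepsilon\xi_j\in\Omega$. Then (5.3) gives
$$L(u_\varepsilon(x))\ge cc'\varepsilon^{-2}(1+|z|^2)-C.$$
By (V1), the left side of (3.1) is at most $C(1+|z|^2)$. So (3.1) holds everywhere once $\varepsilon$ is small. Since $u_\varepsilon<K$, equation (5.1) becomes
$$-\Delta u_\varepsilon+V(\varepsilon x)u_\varepsilon=f(u_\varepsilon)+\lambda_\varepsilon u_\varepsilon.$$

Set $v_\varepsilon=u_\varepsilon(\cdot/\varepsilon)$ and $x_\varepsilon^j=\varepsilon\xi_j$, and undo the normalization of Section 2. Then $(\lambda_\varepsilon,v_\varepsilon)$ solves (1.1). Step 1 gives (i) and (ii), and (5.3) gives (iii). ∎

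## 6. Appendix: classical results used

**(A1) Local boundedness** [8, Theorem 8.17]. If $0\le w\in H^1(B(x,1))$ and $-\Delta w\le\mu w$ weakly for a constant $\mu$, then $\sup_{B(x,1/2)}w\le C(N,\mu)|w|_{2,B(x,1)}$.

**(A2) Strong maximum principle** [14]. Let $w\ge0$ belong to $W^{2,p}_{\rm loc}(\mathbb R^N)$ for all finite $p$. Suppose that on each ball $\Delta w\le Cw(1+L(w))$ a.e., where $C$ may depend on the ball. Then $w\equiv0$ or $w>0$ everywhere. This is Vázquez's theorem for the nondecreasing function $b(s)=Cs(1+L(s))$, which satisfies his condition $\int_0^1(sb(s))^{-1/2}ds=\infty$.

**(A3) Radial symmetry** [13]. Let $\varphi\in C[0,\infty)$ be locally Lipschitz on $(0,\infty)$ and nonincreasing near $0$, with $\varphi(0)=0$. Every positive $C^2$ solution of $-\Delta W=\varphi(W)$ in $\mathbb R^N$ that tends to zero at infinity is radially symmetric and nonincreasing about some point. The reference treats $N\ge2$. For $N=1$, uniqueness for the differential equation makes $W$ even about each critical point, and two critical points would make it periodic.
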